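\documentclass{amsart}
\usepackage{amssymb}
\title{Definable bijections over Laurent series fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\e}[1]{\langle #1\rangle}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\rv}{rv}
\begin{document}

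\begin{abstract}
Consider $K=L((t_1))\cdots((t_n))$ in the language of rings. For every
field $L$ of characteristic zero we determine, in terms of $L$, when the
Grothendieck ring of $K$ is trivial and when there is a definable
bijection $K\to K^\times$. The two answers differ, for instance for
$\Q((t))$. If $L$ is real closed or $p$-adic, we classify the infinite
definable sets by their dimension. If $L$ is finite, we show that every
infinite existentially definable set is in definable bijection with $K$.
\end{abstract}
\maketitle

\section{Introduction}
The Grothendieck ring of a structure \cite{DL,KS} receives the universal
Euler characteristic of its definable sets. It vanishes exactly when some
definable set is in definable bijection with itself minus a point. We
write $K_0(F)$ for this ring when $F$ is a field in the language of rings.
Extending \cite{CH}, Cluckers \cite{C2} proved the following for
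$K=L((t_1))\cdots((t_n))$:
\begin{quote}
if $L$ is finite, or finite over $\Q_p$, then $K_0(K)=0$ and there is a
definable bijection $K\to K^\times$;\\
if $L$ is $\R$ or has positive characteristic, the same holds in the
richer language of Denef--Pas.
\end{quote}
In \cite{C1} he classified the infinite definable sets of a $p$-adic field
by their dimension, and asked for a classification over $\F_q((t))$.
Later, Hrushovski and Kazhdan \cite{HK} and Stout and Vermeulen \cite{SV}
compared Grothendieck semirings of valued fields of residue characteristic
zero with those of their leading term structures. The comparison in
\cite{SV} is shown to be an isomorphism under an effectivity hypothesis,
which fails for $\Q((t))$. For ordered abelian groups, triviality is
settled in \cite{BSV}.

We give necessary and sufficient conditions for each of the two
conclusions of \cite{C2}, in the language of rings, for all $L$ of
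characteristic zero. They involve a ring $\cS(L)$ and a group $\cS_1(L)$,
obtained from the definable sets of $L$ by discarding cones (Definition
\ref{def:S}). Write $P_N(F)$ for the group of $N$-th powers in $F^\times$,
and consider the following condition on a field $F$:
\begin{itemize}
\item[$(*)$] for at least one prime $\ell$, both $F^\times/P_\ell(F)$ and
the group of $\ell$-power roots of unity in $F$ are finite.
\end{itemize}
In the following statements, $K=L((t_1))\cdots((t_n))$ with $n\geq1$.

\begin{theorem}\label{thm:ring}
Let $L$ have characteristic zero. There is an injective ring homomorphism
$\cS(L)\to K_0(K)$, which is bijective if $L$ satisfies $(*)$. In
particular, for every such $L$, one has $K_0(K)=0$ if and only if
$\cS(L)=0$.
\end{theorem}

\begin{theorem}\label{thm:line}
Let $L$ have characteristic zero. There is a definable bijection
$K\to K^\times$ if and only if $L$ satisfies $(*)$ and a point has class
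zero in $\cS_1(L)$.
\end{theorem}

\begin{corollary}
\begin{itemize}
\item[(i)] If $L$ is a number field, then $K_0(K)=0$, but there is no
definable bijection $K\to K^\times$.
\item[(ii)] If $L$ is algebraically closed of characteristic zero, then
$K_0(K)$ contains the nonzero ring $K_0(\mathrm{Var}_L)/([\A^1]-1)$.
\item[(iii)] No single ring formula defines, for infinitely many $p$ and
suitable parameters, a bijection from a subset of $\Q_p^m$ onto that
subset minus a point.
\end{itemize}
\end{corollary}

For the $p$-adic, real and finite base fields of \cite{C2}, we can say
much more than that a point can be removed.

\begin{theorem}\label{thm:dim}
Let $L$ be real closed or a finite extension of $\Q_p$. Every infinite
definable set $X\subset K^m$ is in definable bijection with $K^{\dim X}$.
\end{theorem}

\begin{theorem}\label{thm:p}
Let $L$ be finite. A definable set $X\subset K^m$ is in definable
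bijection with $K$ if and only if there is a definable injection
$K\to X$. Such an injection exists in each of the following cases:
\begin{itemize}
\item[(i)] $X$ has nonempty interior for the $t_n$-adic topology, $m\geq1$;
\item[(ii)] $X$ is infinite and existentially definable;
\item[(iii)] $n=m=1$, and $X$ is infinite and definable without parameters.
\end{itemize}
\end{theorem}

Theorem \ref{thm:p} answers the question of \cite{C1} only in part: we do
not know whether every infinite definable set receives a definable
injection from $K$. Nor do we have analogues of Theorems \ref{thm:ring}
and \ref{thm:line} in positive characteristic.

Our bijections develop those of \cite{CH,C2}, which compare the index of
$P_N$ with the number of $N$-th roots of unity. To show that bijections do
not exist, we use two invariants. The first extends to definable sets the
motivic Serre invariant of Loeser and Sebag \cite{LS}; see \cite{Ni} for
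its extension to all varieties and \cite{HL} for its relation to
\cite{HK}. The second is a local density with values in an ultraproduct of
finite fields. Computations of Grothendieck rings are announced in
\cite{SV}, and may overlap with effective cases of Theorem \ref{thm:ring},
such as part (ii) of the corollary. We do not use \cite{HK} or \cite{SV}.

\subsection{Grothendieck rings}
Unless another language is named, definable means definable with
parameters in the language of rings. We write $X\cong Y$ if there is a
definable bijection, and say that $X$ \emph{embeds} in $Y$ if there is a
definable injection. The dimension of a set is that of its Zariski
closure. Subsets of varieties are handled through affine charts, and
$0\in\N$.

The ring $K_0(F)$ has a generator $[X]$ for each definable set, relations
$[X\sqcup Y]=[X]+[Y]$ and $[X]=[Y]$ for $X\cong Y$, and the Cartesian
product. For $d\geq1$, let $G_d(F)$ be the group defined in the same way
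from the definable subsets of $F^d$ alone.

\begin{definition}\label{def:S}
A definable bijection is \emph{algebraic} if its graph is covered by
finitely many locally closed subvarieties on which both projections are
quasi-finite. A \emph{cone} is a definable subset of $F^m\times F^\times$,
$m\geq0$, which for some $N\geq1$ is stable under multiplying the last
coordinate by $P_N(F)$. The ring $\cS(F)$ and the groups $\cS_d(F)$ are
defined like $K_0(F)$ and $G_d(F)$, except that only algebraic bijections
are used and every cone is given class zero.
\end{definition}

In $\cS(F)$ we have $[B\times(F^c\setminus\{0\})]=0$ and
$[B\times F^c]=[B]$. If $F$ is real closed or henselian of characteristic
zero, then $F$ is algebraically bounded \cite{vdD}, so every definable
bijection is algebraic. In that case $\cS(F)$ and $\cS_d(F)$ are quotients
of $K_0(F)$ and $G_d(F)$.

\subsection{Laurent series fields}
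Let $K=k((t))$ and $R=k[[t]]$. We write $v(x)$ for the order of $x$,
$\ac x$ for its leading coefficient, $\rv x=(\ac x,v(x))$, and $\bar x$
for reduction modulo $t$. The ring $R$ is defined by
$1+tx^\ell\in P_\ell(K)$, for any prime $\ell\ne\operatorname{char}k$.
Condition $(*)$ holds for $K$ if and only if it holds for $k$, when the
characteristic is zero.

The field $K$ embeds in $R\sqcup R$, which embeds in $R$. Thus a finite
disjoint union of subsets of $K^d$ embeds in any ball of $K^d$, and
\begin{equation}\label{eq:stable}
[X]=[Y]\text{ in }G_d(K)\iff X\sqcup Z\cong Y\sqcup Z
\text{ for some definable }Z\subset K^d.
\end{equation}

Smooth $R$-schemes are assumed separated, of finite type and of pure
relative dimension. If $\cU$ is one and $B\subset\cU(k)$ is definable in
$k$, the \emph{tube} over $B$ is $\tau(B)=\{x\in\cU(R)\mid\bar x\in B\}$.
For $B\subset k^m$ we take $\cU=\A^m_R$.

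Put $Q_N=P_N(K)\cap R^\times$. Let $T\subset K^m\times R^\times$ be
definable and stable under $Q_N$ acting on the last coordinate. For a
positive multiple $M$ of $N$, the set
\[
T\e M=\{(w,t^{Mi}u)\mid(w,u)\in T,\ i\in\N\}
=\{(w,z^Mu)\mid(w,u)\in T,\ z\in R\setminus\{0\}\}
\]
is definable. We call such sets \emph{ends}. Note that $T\e M$ is a
disjoint union of $M'$ copies of $T\e{MM'}$.

In sections \ref{sec:pas}, \ref{sec:calc} and \ref{sec:inv}, $K=k((t))$
and $k$ has characteristic zero.

\section{The language of Denef--Pas and definable sets}\label{sec:pas}
The language of Denef--Pas has sorts for the valued field, the residue
field and the value group, and symbols for $v$ and $\ac$. In this
language, henselian fields of residue characteristic zero eliminate
quantifiers over the valued field \cite{Pas}. We use three consequences.
\begin{itemize}
\item[(P1)] A definable subset of $K^m$ is a union of fibres of a map
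$(\rv f_1,\dots,\rv f_r)$, where the $f_i$ are polynomials over $K$.
\item[(P2)] A subset of $k^m\times\Z^s$ definable in this language is a
finite union of products $B\times A$, with $B$ definable in $k$ and $A$ a
Presburger set.
\item[(P3)] An extension of such structures is elementary if it is
elementary on the residue fields and on the value groups.
\end{itemize}
The next lemma limits what a ring formula can say about $\ac$.

\begin{lemma}\label{lem:cone}
Let $\cH$ be a smooth affine $R$-scheme, and let
$B\subset\cH(k)\times k^\times$ be definable. Suppose that
\[
Y=\{(w,z)\in\cH(R)\times K^\times\mid(\bar w,\ac z)\in B,\ v(z)\in N\N\}
\]
is definable in the language of rings. Then $B$ is a cone.
\end{lemma}
\begin{proof}
Suppose not. Take an $\aleph_1$-saturated elementary extension
$(K^*,\ac)$, with residue field $k^*$ and value group $\Z^*$. By
saturation there are $(b,u)\in B(k^*)$ and $c\in(k^*)^\times$, admitting a
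compatible system of roots of all orders, with $(b,cu)\notin B(k^*)$.
Choose a positive nonstandard $\gamma\in N\Z^*$. As $\Z^*/\Z$ is a
$\Q$-vector space, there is a homomorphism $\chi:\Z^*\to(k^*)^\times$,
trivial on $\Z$, with $\chi(\gamma)=c$.

Then $\ac'=\ac\cdot(\chi\circ v)$ is an angular component on $K^*$
extending that of $K$. By (P3), $(K^*,\ac')$ is also an elementary
extension. Hence the ring formula for $Y$ defines in $K^*$ a set with the
stated description for both $\ac$ and $\ac'$. A point with $\bar w=b$,
$\ac z=u$ and $v(z)=\gamma$ gives a contradiction.
\end{proof}

Let $U$ be a smooth irreducible quasi-projective $K$-variety of dimension
$e$. A \emph{good model} of $U$ is a regular integral flat projective
$R$-scheme $\cX$, containing $U$ as a dense open subset of its generic
fibre, such that $D=\cX\setminus U$ is a strict normal crossings divisor.
Resolution of singularities over $R$ \cite[\S1.1]{Te} gives the following.
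Good models exist. Given a morphism $W\to U$ and good models of both, some
good model of $W$ maps to both. If $Z\subsetneq U$ is smooth, irreducible
and closed, every good model is dominated by one in which the closure of
$Z$ is regular and transversal to $D$.

A point $x\in U(K)$ extends to a section of $\cX$. Since $\cX$ is regular,
it is smooth over $R$ at $\bar x$. We can therefore partition the possible
reductions $\bar x$ into finitely many definable sets $E$, each with an
affine open \emph{chart} $\cV\subset\cX$ and \'etale coordinates
\[
(y,z)=(y_1,\dots,y_{e-s},z_1,\dots,z_s):\cV\to\A^e_R,
\]
such that $t,z_1,\dots,z_s$ cut out the components of $D$ that meet $\cV$,
and $E\subset\cH(k)$, where $\cH=\{z=0\}\subset\cV$.

Call $x,x'\in U(K)$ \emph{equivalent} if $\bar x=\bar x'$ and
$\rv z_j(x)=\rv z_j(x')$ for all $j$. A definable $X\subset U(K)$ is
\emph{adapted} to $\cX$ if it is a union of equivalence classes. Locally
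on $\cX$, a function invertible on $U$ is a unit times a Laurent monomial
in $t,z$. It follows that adapted sets pull back to adapted sets under
morphisms of good models. With (P1), it also follows that for each
definable $X\subset K^m$ there is a finite partition of $\A^m$ into smooth
irreducible locally closed $U$ such that $X\cap U$ is adapted to every
good model of $U$.

\begin{lemma}\label{lem:pieces}
Let $X$ be adapted to $\cX$. The set $\{x\in X\mid\bar x\in E\}$ embeds in
$\cH(R)\times K^s$, and is a finite union of definable pieces
\[
\{x\in U(K)\mid(\bar x,\ac z(x))\in B_A,\ v(z(x))\in A\},
\]
where the sets $A$ partition $\Z_{>0}^s$ and the
$B_A\subset E\times(k^\times)^s$ are definable. Each piece is of one of
two kinds:
\begin{itemize}
\item[(i)] $A$ is a point, and the piece is isomorphic to a tube in
$\cH\times\Gm^s$;
\item[(ii)] $B_A$ becomes a cone after a monomial change of coordinates,
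and the piece is isomorphic to a finite disjoint union of ends.
\end{itemize}
\end{lemma}
\begin{proof}
Let $x^\circ\in\cH(R)$ have the same reduction and $y$-coordinates as $x$.
By Hensel's lemma, $x\mapsto(x^\circ,z(x))$ identifies
$\{x\in U(K)\mid\bar x\in E\}$ with $\tau(E)\times(tR\setminus\{0\})^s$.
Adaptedness and (P2) give pieces of the stated form with Presburger sets
$A$.

Each $A$ is a finite disjoint union of translates of monoids with linearly
independent generators \cite{ES}. Subdivide the polyhedral cones they span
into relatively open unimodular cones, and then split into congruence
classes. This reduces us to the case where an affine automorphism of
$\Z^s$ carries $A$ onto $N\N^r\times\{0\}$. The corresponding monomial
map, with powers of $t$ as coefficients, carries the piece onto
\[
\{(x^\circ,z)\in\cH(R)\times(K^\times)^s\mid
(\overline{x^\circ},\ac z)\in B',\ v(z)\in N\N^r\times\{0\}\}.
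\]
If $r=0$ this is a tube. If $r\geq1$, apply Lemma \ref{lem:cone} to the
part where $z_2,\dots,z_s$ are units. It shows that $B'$ is stable under
some $P_{N'}(k)$ acting on the coordinate $\ac z_1$. The piece is then a
union of $N'$ disjoint copies of $T\e{NN'}$, where $T$ is its part with
$v(z_1)=0$.
\end{proof}

\section{Calculations in Grothendieck rings}\label{sec:calc}
\begin{lemma}\label{lem:lift}
Let $\cU,\cU'$ be smooth affine $R$-schemes of the same relative dimension
$e$. If there is an algebraic bijection from $B\subset\cU(k)$ to
$B'\subset\cU'(k)$, then $\tau(B)\cong\tau(B')$.
\end{lemma}
\begin{proof}
We use induction on the dimension of the graph $\Gamma$, and may assume
that its Zariski closure $W$ is irreducible. Both projections of $W$ are
generically finite onto their images, hence generically immersive. At the
generic point, the tangent space of $W$ thus lies in the graph of a linear
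isomorphism between the tangent spaces of $\cU_k$ and $\cU'_k$. Choose
functions $g_1,\dots,g_e$ on $\cU\times\cU'$, vanishing on $W$, whose
differentials cut out this graph.

For $(b,b')$ in a dense open subset of $W$, both partial Jacobians of $g$
are invertible. By Hensel's lemma, $g=0$ then defines a bijection between
the tubes over $b$ and $b'$. As $(b,b')$ runs over the points of $\Gamma$
in this open set, these form one definable bijection. The rest of $\Gamma$
has smaller dimension.
\end{proof}

\begin{lemma}\label{lem:ends}
If $k$ satisfies $(*)$, every end has class zero in $K_0(K)$, and also in
$G_d(K)$ if it embeds in $K^d$.
\end{lemma}
\begin{proof}
All sets below embed in the given end $T\e M$, so the argument works in
both groups. Let $\ell$ be as in $(*)$. Enlarging $N$ and $M$, we may
assume that $N=\ell^aN'$, where $\ell\nmid N'$ and $\ell^a$ kills all
$\ell$-power roots of unity in $k$. Then $Q_{\ell^a}$ has no
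$\ell$-torsion. Each $Q_{\ell^i}$ has finite index in $R^\times$, so after
partitioning and rescaling we may assume that the last coordinate of $T$
lies in $Q_{\ell^a}$.

Choose a power $q>1$ of $\ell$ with $q\equiv1\bmod N'$. For
$u\in Q_{\ell^a}$ we have $u^{q-1}\in Q_N$. Raising the last coordinate to
the power $q$ therefore maps $T$ bijectively onto
\[
T'=\{(w,u)\in T\mid u\in Q_{\ell^aq}\},
\]
and $T\e M$ bijectively onto $T'\e{qM}$. Since
$Q_{\ell^a}=Q_NQ_{\ell^aq}$, the set $T$ is a disjoint union of
$b=[Q_{\ell^a}:Q_{\ell^aq}]$ rescalings of $T'$. Hence
\[
[T\e M]=q\,[T\e{qM}]=qb\,[T'\e{qM}]=qb\,[T\e M].
\]
The integer $c=qb-1\geq1$ does not depend on $M$, and kills $[T\e M]$ for
every multiple $M$ of $N$. So $[T\e M]=c\,[T\e{cM}]=0$.
\end{proof}

Put $\varepsilon=[R\setminus\{0\}]\in K_0(K)$. As observed in \cite{CH},
the maps $(x,xy)$ and $(txy,y)$ split $(R\setminus\{0\})^2$ into two
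copies of itself. So $\varepsilon^2=0$, and $[R]=1+\varepsilon$ is a unit.

\begin{proposition}\label{prop:lift}
There are a ring homomorphism and group homomorphisms
\begin{align*}
\Lambda&:\cS(k)\to K_0(K),&[B]&\mapsto[\tau(B)][R]^{-m}&&(B\subset k^m),\\
\Lambda_d&:\cS_d(k)\to G_d(K),&[B]&\mapsto[\tau(B)]&&(B\subset k^d).
\end{align*}
If $k$ satisfies $(*)$, then $\Lambda$ is surjective.
\end{proposition}
\begin{proof}
The formulas are additive. The first is multiplicative, and is unchanged
when $B$ is replaced by $B\times\{0\}$. Lemma \ref{lem:lift} gives
invariance under algebraic bijections. If $B$ is a cone and $T=\tau(B)$,
then for suitable $N$ we have $T\e N\cong T\sqcup T\e N$, so $[T]=0$.

Assume $(*)$. By Lemmas \ref{lem:pieces} and \ref{lem:ends}, $[R]=1$ and
$K_0(K)$ is generated by tubes in smooth affine schemes. Let $Y$ be the
tube over $B$ in a closed $\cU\subset\A^m_R$ of relative dimension $e$. By
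Lemma \ref{lem:lift}, $Y\times(tR)^{m-e}$ is isomorphic to the tube over
$B$ in $\A^m_R$. So $[Y]=\Lambda[B]$.
\end{proof}

\begin{proposition}\label{prop:dim}
Suppose that
\begin{itemize}
\item[(a)] $k$ satisfies $(*)$;
\item[(b)] each definable set over $k$ of dimension at most $d$ is a
finite disjoint union of sets in algebraic bijection with subsets of
$k^d$, for all $d$;
\item[(c)] $\cS_d(k)=0$ for all $d\geq1$.
\end{itemize}
Then $X\cong K^{\dim X}$ for every infinite definable set $X$ over $K$,
and $K$ again satisfies {\rm(a)}, {\rm(b)} and {\rm(c)}.
\end{proposition}
\begin{proof}
Fix $d\geq1$. By (b) and Lemma \ref{lem:lift}, the set $\cH(R)$ of Lemma
\ref{lem:pieces} embeds piecewise in $K^{e-s}$. Hence every definable set
of dimension at most $d$ embeds in $K^d$. This gives (b) for $K$.

By Lemmas \ref{lem:pieces} and \ref{lem:ends}, $G_d(K)$ is generated by
tubes $Y$ in affine schemes of relative dimension $e\leq d$. Since
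$Y\times R^j\times(R\setminus\{0\})$ is an end, $[Y]=[Y\times R^{d-e}]$.
This class lies in the image of $\Lambda_d$, by (b) and Lemma
\ref{lem:lift}. So $G_d(K)=0$, which gives (c) for $K$.

Let $\dim X=d$. We may assume $X\subset K^d$, and then $X$ contains a ball
by (P1). Put $W=R^{d-1}\times R^\times$. From $R=tR\sqcup R^\times$ we get
$R^d\cong R^d\sqcup W$, and hence $X\cong X\sqcup W$ and
$K^d\cong K^d\sqcup W$. By \eqref{eq:stable},
$X\sqcup Z\cong K^d\sqcup Z$ for some $Z\subset K^d$. As $Z$ embeds in
$W$, it follows that $X\cong X\sqcup W\cong K^d\sqcup W\cong K^d$.
\end{proof}

\section{Two additive invariants}\label{sec:inv}
\subsection{The Serre invariant of a definable set}
Let $U$ be a smooth $K$-variety of pure dimension $e$. A
\emph{presentation} of $X\subset U(K)$ consists of a smooth $R$-scheme
$\cU$, an \'etale morphism $\cU_K\to U$, and a definable $B\subset\cU(k)$
whose tube maps bijectively onto $X$. The next proof follows
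\cite[Lemma 3.4]{DLarcs} and \cite{LS}. We must check in addition that the
bijections which occur are algebraic.

\begin{lemma}\label{lem:serre}
The class $\sigma(X)=[B]\in\cS(k)$ does not depend on the presentation.
\end{lemma}
\begin{proof}
Given presentations $(\cU_i,B_i)$, $i=1,2$, resolve the closure of
$\cU_{1,K}\times_U\cU_{2,K}$ in $\cU_1\times\cU_2$ without changing its
generic fibre. Let $\cW$ be the smooth locus of the result, and
$C\subset\cW(k)$ the preimage of $B_1\times B_2$. Then $\tau(C)$ maps
bijectively onto each $\tau(B_i)$. So it suffices to prove $[C]=[B]$ when
a morphism $h:\cW\to\cU$, \'etale on generic fibres, maps $\tau(C)$
bijectively onto $\tau(B)$.

The order $j(w)$ of the Jacobian determinant of $h$ is bounded, on points
over $R$ and over $k^{\rm alg}[[t]]$. Fix $m>2\max j(w)$. Let
$\cW_m,\cU_m$ be the $k$-varieties of points modulo $t^m$, and let
$C_m,B_m$ be the images of the tubes. \'Etale coordinates identify $C_m$
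piecewise with $C\times k^{e(m-1)}$. Thus $[C_m]=[C]$, and likewise
$[B_m]=[B]$.

In \'etale coordinates, let $J$ be the Jacobian matrix at $w$, and put
\[
\Omega_w=w+t^mJ^{-1}R^e\subset w+t^{m-j(w)}R^e.
\]
Since $2(m-j(w))>m$, Taylor's formula and Hensel's lemma show that $h$
maps $\Omega_w$ bijectively onto $h(w)+t^mR^e$. Also
$\Omega_{w'}=\Omega_w$ for $w'\in\Omega_w$, because the Jacobian matrices
agree modulo $t^{j(w)+1}$. Modulo $t^m$, the set $\Omega_w$ is an affine
subspace of dimension $j(w)$ in the space $k^{e(m-1)}$ of jets above
$\bar w$. As $h$ is injective on $\tau(C)$, these subspaces are the fibres
of $C_m\to B_m$.

Partition $B_m$ into finitely many definable sets $B'$ such that the
fibres over $B'$ lie in one chart, and a fixed set of $j$ jet coordinates
is a coordinate system on each of them. Together with $h$, these
coordinates define a morphism $\Phi$ that maps the preimage
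$C'\subset C_m$ of $B'$ bijectively onto $B'\times k^j$.

The computation of $\Omega_w$ is also valid over $k^{\rm alg}[[t]]$. Since
$h_K$ is quasi-finite, it shows that each geometric fibre of
$\cW_m\to\cU_m$ is a finite disjoint union of such affine spaces. So the
points of $C'$ are isolated in their fibres under $\Phi$, and $C'$ lies in
the open set where $\Phi$ is quasi-finite. Our bijection is therefore
algebraic, and $[C']=[B']$. Summing gives $[C_m]=[B_m]$.
\end{proof}

It follows from the definition that $\sigma$ is additive on disjoint
unions, and is preserved by \'etale morphisms that are injective on $X$.

\begin{proposition}\label{prop:serre}
There is a group homomorphism $S:K_0(K)\to\cS(k)$ which vanishes on cones
and satisfies $S\circ\Lambda=\mathrm{id}$. There is also a homomorphism
$S_1:G_1(K)\to\cS_1(k)$ which vanishes on cones and sends the class of a
point to the class of a point.
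\end{proposition}
\begin{proof}
Let $X\subset U(K)$ be adapted to a good model $\cX$, with boundary
components $D_i$. For $x\in U(K)$, let $\delta(x)$ be the vector of
valuations at $x$ of local equations of the $D_i$. Call
$X_\delta=\{x\in X\mid\delta(x)=\delta\}$ a \emph{slice}. On a chart,
fixing $\delta$ amounts to fixing $v(z)=\gamma$. In the notation of Lemma
\ref{lem:pieces}, with $\gamma\in A$, the part of the slice above $E$ is
the tube over $B_A$ in the smooth scheme $\cV_\gamma$ obtained from $\cV$
by adjoining all $(z_j/t^{\gamma_j})^{\pm1}$. So every slice has a
presentation, and $\sigma(X_\delta)=0$ for all but finitely many $\delta$.
Put
\[
S(U,X)=\sum_\delta\sigma(X_\delta).
\]

\emph{Step 1: \'etale maps.} Let $h:W\to U$ be finite \'etale, mapping an
adapted set $\Gamma$ bijectively onto $X$. Suppose that $h$ extends to a
morphism of the good models. By properness, the preimage of $U$ is $W$.
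Hence $\delta(h(w))=M\delta(w)$ for a matrix $M$ over $\N$ with no zero
column. Each slice of $X$ is thus a finite disjoint union of images of
slices of $\Gamma$, and $S(W,\Gamma)=S(U,X)$. Taking $h=\mathrm{id}$ and
dominating two models by a third shows that $S(U,X)$ is independent of the
model. The assumption that $h$ extends can therefore be dropped.

\emph{Step 2: closed subvarieties.} Let $Z\subsetneq U$ be smooth,
irreducible and closed. We claim that
\[
S(U,X)=S(U\setminus Z,X\setminus Z)+S(Z,X\cap Z).
\]
Choose $\cX$ so that the closure $\cZ$ of $Z$ is regular and transversal
to $D$. Then $\cZ$ is a good model of $Z$, and the blow-up of $\cX$ along
$\cZ$ is a good model of $U\setminus Z$. The slices for the blow-up are
indexed by $(\delta,i)$, where $i$ is the order of contact with $\cZ$.

Choose the charts so that $\cZ$ is empty or given by $y_1=\dots=y_c=0$.
Consider a part of $X_\delta$ presented by $B\subset\cV_\gamma(k)$, and
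let $B_0\subset B$ be the set of points above $\cZ$. The subset with $i=0$
is presented by $B\setminus B_0$, and the intersection with $Z$ by $B_0$.
For $i\geq1$, the coordinates $y_1/t^i,\dots,y_c/t^i$ give a presentation
by $B_0\times(k^c\setminus\{0\})$, which has class zero. Summing proves
the claim.

\emph{Step 3: arbitrary sets.} For definable $X\subset K^m$, put
$S(X)=\sum_US(U,X\cap U)$, using a finite partition of $\A^m$ into smooth
irreducible locally closed $U$ on which $X$ is adapted to some good model.
Two such partitions have a common refinement $Z_1,Z_2,\dots$ in which each
$Z_j$ is closed in the complement of its predecessors. By Step 2, $S(X)$
is well defined. It is clearly additive.

To prove invariance under a definable bijection, we use its graph. It
suffices to show $S(\Gamma)=S(p(\Gamma))$ when a coordinate projection $p$
is injective on a definable set $\Gamma$. We use induction on
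$\dim\Gamma$, and may assume that the Zariski closure $W$ of $\Gamma$ is
irreducible. Definable bijections over $K$ are algebraic, so $p$ is
generically finite on $W$. Over a small enough dense open subset of the
closure of $p(W)$, it is finite \'etale and both sets are adapted. Step 1
applies there, and the remainder has smaller dimension.

\emph{Step 4: tubes and cones.} For $B\subset k^m$, the tube $\tau(B)$ is
adapted to $\PP^m_R$ and lies in one slice, so $S(\tau(B))=[B]$. Applied
to $B\times k$, this gives $S([\tau(B)]\varepsilon)=0$. Since
$[R]^{-m}=1-m\varepsilon$, we get $S\Lambda[B]=[B]$.

Let $Y\subset K^m\times K^\times$ be a cone, stable under $P_N(K)$, and
let $f_i(w,z)$ be as in (P1). Multiplying $z$ by a high power of $t^N$
does not affect membership in $Y$, and makes the lowest nonzero term in
$z$ of each $f_i$ dominant. So membership depends only on $\rv z$ and on
the values of $\rv$ at the coefficients of the $f_i$, which are
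polynomials in $w$. Hence $Y$ is adapted on strata $U\times\Gm$ to models
$\cX\times\PP^1_R$. Its slices are presented by cones in the schemes
$\cV_\gamma\times\Gm$, so $S(Y)=0$.

\emph{Step 5: the line.} Let $U$ be a curve, and let $p:U\to\A^1$ be
\'etale and injective on a set $X$ with presentation $(\cU,B)$. We may
split $\cU$ into affine charts, each with an \'etale coordinate $y$ and an
irreducible special fibre that has a $k$-point. Near that fibre, $dp/dy$
is $t^j$ times a unit, for some $j$. If $p=a+t^iu$ with $a\in K$, $u$
regular and $i<j$, then $d\bar u=0$. So $\bar u$ is constant, and we can
increase $i$ by changing $a$. We arrive at $p=a+t^ju$ with $u$ \'etale
along the special fibre. As $p$ is injective on the tube, $\bar u$ is
injective on the corresponding part of $B$. Thus
\[
p(X)=\bigsqcup_i\bigl(a_i+t^{j_i}\tau(B_i)\bigr),\qquad B_i\subset k,
\]
where the $B_i$ are in algebraic bijection with the parts of a partition
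of $B$. Put $\sigma_1(X)=\sum_i[B_i]\in\cS_1(k)$.

Any two such descriptions of $p(X)$ have a common refinement, obtained by
translating and splitting the $B_i$, and by replacing a one-point $B_i$
with all of $k$ in the next smaller ball. Since $[k]=[\pt]$, the sum
depends only on $p(X)$. It is also independent of $p$, because it can be
computed from the presentation. For a point put $\sigma_1(\pt)=[\pt]$.

Now repeat the construction with $\sigma_1$, for subsets of $K$ and for
graphs of bijections between them. The only classes discarded in Steps
1--3 are finite sums of cones in $k^\times$, so we obtain $S_1$. The
argument of Step 4 shows that it vanishes on cones.
\end{proof}

\subsection{A density invariant on the line}
Call $C\subset K^\times$ \emph{periodic} if it is stable under some
$P_N=P_N(K)$, and write $C^{(e)}=\{z^e\mid z\in C\}$.

\begin{lemma}\label{lem:mu}
If $k$ does not satisfy $(*)$, there is a finitely additive function $\mu$
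on the periodic sets, with values in a field, such that $\mu(K^\times)=1$,
$\mu(cC)=\mu(C)$ for $c\in K^\times$, and $\mu(C^{(e)})=\mu(C)$ whenever
$z\mapsto z^e$ is injective on $C$.
\end{lemma}
\begin{proof}
Let $\Theta_\ell$ be the group of $\ell$-power roots of unity in $K$, and
$\Pi$ the set of primes for which it is finite. For $\ell\notin\Pi$, every
$P_N$ contains $\Theta_\ell$, so $z\mapsto z^\ell$ is injective on no
nonempty periodic set. It is thus enough to obtain the last property for
$e=\ell\in\Pi$. For these primes $K^\times/P_\ell$ is infinite.

Fix $N\geq1$, a finite set $\Sigma\subset K^\times$ and a prime
$q\nmid N$. Write $K^\times/P_N=\prod K^\times/P_{\ell^a}$, where
$N=\prod\ell^a$. For $\ell\in\Pi$, the group $K^\times/\Theta_\ell$ has no
$\ell$-torsion. So $K^\times/P_{\ell^a}$ is the direct sum of the image of
$\Theta_\ell$ and a free $\Z/\ell^a$-module of infinite rank. Let $H_\ell$
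be generated by $\Theta_\ell$ and $r_\ell$ basis elements, chosen so that
$H_\ell$ contains the image of $\Sigma$ and $q-1$ divides $r_\ell$. For
$\ell\notin\Pi$, let $H_\ell$ be generated by the image of $\Sigma$. With
$H=\prod H_\ell$, define for $P_N$-stable $C$
\[
\mu_{N,\Sigma}(C)=\frac{|H\cap(C/P_N)|}{|H|}\in\F_q.
\]
This is additive, has total mass $1$, and is invariant under $\Sigma$.

Suppose that $\ell\in\Pi$, that $\ell\,|\Theta_\ell|$ divides $N$, that
$C$ is stable under $P_{N/\ell}$, and that $z\mapsto z^\ell$ is injective
on $C$. Let $H'$ be the image of $H$ in $K^\times/P_{N/\ell}$. Then
$|H|=\ell^{r_\ell}|H'|$. The $\ell$-th power map
$K^\times/P_{N/\ell}\to K^\times/P_N$ sends $C/P_{N/\ell}$ bijectively
onto $C^{(\ell)}/P_N$. The direct sum decomposition shows that the
preimage of $H$ under this map is $H'$. Therefore
\[
|H\cap(C^{(\ell)}/P_N)|=|H'\cap(C/P_{N/\ell})|
=\ell^{-r_\ell}\,|H\cap(C/P_N)|.
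\]
Since $\ell^{r_\ell}=1$ in $\F_q$, we get
$\mu_{N,\Sigma}(C^{(\ell)})=\mu_{N,\Sigma}(C)$.

Order the pairs $(N,\Sigma)$ by divisibility and inclusion. Each required
identity holds for all large pairs. So we may take for $\mu$ the
ultraproduct of the $\mu_{N,\Sigma}$ along an ultrafilter containing all
final segments.
\end{proof}

\begin{proposition}\label{prop:nu}
If $k$ does not satisfy $(*)$, a point has nonzero class in $G_1(K)$.
\end{proposition}
\begin{proof}
Let $Y$ be a smooth projective curve over $K$, and let $X\subset Y(K)$ be
definable. Let $z$ be a local parameter at $P\in Y(K)$. By (P1),
membership in $X$ near $P$ depends only on $\rv z$. By (P2) and Lemma
\ref{lem:cone}, there is then a unique periodic set $C_P(X)$ such that a
point $x\ne P$ close to $P$ lies in $X$ exactly when $z(x)\in C_P(X)$.
Since $1+tR$ lies in every $P_N$, a change of parameter only multiplies
$C_P(X)$ by a constant. With $\mu$ as in Lemma \ref{lem:mu}, put
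\[
\nu(X)=\sum_{P\in Y(K)}\bigl(\mathbf 1_X(P)-\mu(C_P(X))\bigr).
\]
By (P1), $\mathbf 1_X$ is locally constant outside a finite set, so the
sum is finite. The function $\nu$ is additive, and $\nu(\pt)=1$.

Let $p:Y\to\PP^1$ be finite and injective on $X$, and let $a\in\PP^1(K)$.
By continuity of roots and completeness of $K$, the points of $Y(K)$ above
points close to $a$ are close to the points $P\in Y(K)$ above $a$. Near
such a $P$, the map $p$ is $z\mapsto c_Pz^{e_P}$ in suitable analytic
coordinates. Injectivity on $X$ implies that $z\mapsto z^{e_P}$ is
injective on $C_P(X)$, and that
\[
C_a(p(X))=\bigsqcup_{p(P)=a}c_P\,C_P(X)^{(e_P)}.
\]
Hence $\nu(p(X))=\nu(X)$.

Up to finitely many points, the graph of a definable bijection between
subsets of $K$ is a finite disjoint union of definable subsets of smooth
projective curves on which both projections are finite. So $\nu$ induces a
homomorphism on $G_1(K)$, with value $1$ on a point.
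\end{proof}

\section{The proofs of the theorems}
Put $L_i=L((t_1))\cdots((t_i))$, so that $L_0=L$ and $L_n=K$. In
characteristic zero, $(*)$ holds for all of these fields or for none.

\begin{proof}[Proof of Theorem \ref{thm:ring}]
For $i\geq1$, consider the ring homomorphisms
\[
\cS(L_{i-1})\xrightarrow{\ \Lambda\ }K_0(L_i)\longrightarrow\cS(L_i),
\]
the second being the quotient map. By Proposition \ref{prop:serre}, the
left inverse $S$ of $\Lambda$ factors through $\cS(L_i)$. So both
$\Lambda$ and the composite are injective. Under $(*)$ both are
surjective, by Proposition \ref{prop:lift}. Composing these maps gives
$\cS(L)\to K_0(K)$. As it is injective and unital, one ring is zero
exactly when the other is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
If $K\cong K^\times$, then $[\pt]=0$ in $G_1(K)$. Proposition
\ref{prop:nu} gives $(*)$. The maps $S_1$ induce homomorphisms
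$\cS_1(L_i)\to\cS_1(L_{i-1})$ preserving $[\pt]$, so $[\pt]=0$ in
$\cS_1(L)$.

Conversely, assume $(*)$ and $[\pt]=0$ in $\cS_1(L_{i-1})$. Put
$R=L_{i-1}[[t_i]]$. In $G_1(L_i)$ we have $[R]=\Lambda_1[\pt]=0$, and
$[R\setminus\{0\}]=0$ by Lemma \ref{lem:ends}. So $[\pt]=0$ in $G_1(L_i)$,
and hence in $\cS_1(L_i)$. By induction, $[\pt]=0$ in $G_1(K)$. By
\eqref{eq:stable}, some definable subset of $K$ is isomorphic to itself
minus a point. Extending this bijection by the identity and translating
gives $K\cong K^\times$.
\end{proof}

\begin{proof}[Proof of the corollary]
(i) The set $\N$ is definable in a number field \cite{Ro}, and
$x\mapsto x+1$ is an algebraic bijection $\N\to\N\setminus\{0\}$. So
$\cS(L)=0$. But $L^\times/P_\ell(L)$ is infinite for every $\ell$, so
$(*)$ fails.

(ii) Here definable bijections are piecewise isomorphisms of varieties,
and the cones are the sets $B\times L^\times$. So
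$\cS(L)=K_0(\mathrm{Var}_L)/([\A^1]-1)$. The Euler characteristic with
compact support maps this ring onto $\Z$.

(iii) Otherwise, the Ax--Kochen--Ershov theorem gives $K_0(L((t)))=0$ for
some nonprincipal ultraproduct $L$ of the fields $\F_p$. Then $\cS(L)=0$,
so $1$ is an integer combination of classes of finitely many cones, all
stable under one $P_N$. Counting points shows that
$|P_N(\F_p)|\geq(p-1)/N$ divides $1$ for infinitely many $p$, which is
absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
By Proposition \ref{prop:dim} and induction on $n$, it suffices to check
(a), (b) and (c) for $L$. Condition (a) is clear. If $L$ is $p$-adic,
every infinite definable set $X$ is isomorphic to $L^{\dim X}$ \cite{C1}.
This gives (b), and gives (c) because $X\sqcup L^d\cong L^d$ for
$X\subset L^d$.

If $L$ is real closed, cell decomposition splits each definable set into
copies of sets $L_{>0}^e$, which gives (b). For $1\leq e\leq d$, the set
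$\{0\}^{d-e}\times L_{>0}^e$ is a cone. A point also has class zero, since
$L_{>0}=(0,1)\sqcup\{1\}\sqcup(1,\infty)$ and both intervals are
isomorphic to $L_{>0}$. This gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p}]
Let $p$ be the characteristic and $t=t_n$. By \cite[Theorem 2]{C2},
$K\cong K\sqcup\pt$. Multiplying by any definable set $Y$ gives
$Y\times K\cong(Y\times K)\sqcup Y$. The injection
$(x,y)\mapsto x^p+ty^p$, already used in \cite{CH,C2}, shows that every
definable set embeds in $K$. In particular $K$ contains a copy of
$Y\times K$, and so
\[
K\sqcup Y\cong K\quad\text{for every definable set }Y.
\]
If $K$ embeds in $X$, then $X\cong K\sqcup Y$ for some $Y$, whence
$X\cong K$. The converse is trivial.

As $K$ embeds in every ball, (i) follows. For (ii) and (iii) it suffices
to embed a ball in $X$. We use arguments of the kind found in Anscombe's
work \cite{An1,An2}.

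(ii) The set $X$ is a projection of $V(K)$ for some variety $V$. The
Zariski closure of a set of $K$-points is geometrically reduced, hence
generically smooth. So $V(K)$ is a finite union of sets $W(K)$ with $W$
smooth and irreducible. On one of these, some coordinate $f$ of the
projection takes infinitely many values. \'Etale coordinates at a point of
$W(K)$ give a definable analytic parametrization of a neighbourhood by a
ball, on which $f$ is a nonconstant power series. Its restriction to a
suitable line through the centre has the form $g(s^{p^r})$ with $g'\ne0$.
Choose a small $s_0$ with $g'(s_0^{p^r})\ne0$. Then $s\mapsto g(s^{p^r})$
is injective on a ball around $s_0$, so this ball embeds in $X$.

(iii) Take $a\in X\setminus L$ and write $a=b^{p^r}$ with $b$ not a $p$-th
power, so that $db/dt\ne0$. For $s\in t+t^2L[[t]]$, the substitution
$t\mapsto s$ is an automorphism of $K$, so $b(s)^{p^r}\in X$. The map
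$s\mapsto b(s)$ is analytic with nonzero derivative at $t$. Its image
therefore contains a ball, which $x\mapsto x^{p^r}$ embeds in $X$.
\end{proof}

\end{document}
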